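# Electron balance and the limits of argon accumulation in sonoluminescing bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly driven air bubbles are believed to turn into argon bubbles because nitrogen and oxygen react to soluble products. We determine when this is possible. For a stable bubble we derive a sharp bound on the argon fraction. It holds for any reaction kinetics in the bubble, any periodic bubble motion and liquid flow, and any Péclet number. With the products usually named (NO, NO₂, HNO₂, HNO₃, H₂O₂), an air bubble cannot contain more than about 2% argon. A pure argon bubble requires that reduced soluble compounds, in practice ammonia, carry away at least 32% of the nitrogen for air, and at least 50% for nitrogen–argon mixtures. These thresholds can be attained. We predict a parameter-free relation between the yields of ammonium, nitrite, nitrate and peroxide.

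## I. Introduction

Single bubble sonoluminescence (SBSL) depends strongly on the gas dissolved in the water [1]. Stable air bubbles are found at about a hundred times the gas concentration needed for stable argon bubbles. Lohse et al. [2] explained this by chemistry: nitrogen and oxygen dissociate at the collapse, their products dissolve, and argon remains.

Lohse and Hilgenfeldt [3] worked this idea out quantitatively. Their main result is that a strongly forced air bubble becomes pure argon. Its diffusive equilibrium, their "curve C", then obeys

$$\langle p\rangle_4=p_\infty^{Ar}. \tag{1}$$

Here $\langle p\rangle_4$ is the gas pressure averaged over a cycle with weight $R^4(t)$, $R$ is the bubble radius, and $p_\infty^{Ar}$ is the partial pressure at which the argon was dissolved. They model the chemistry by an irreversible nitrogen sink, do not follow the products, and treat diffusion in the adiabatic approximation [4].

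Experiments support Eq. (1) and the underlying gas exchange [5–7]. Nitrite from a single bubble has also been detected [8]. Later theory replaced the sink by detailed reaction schemes [9–11]. The closest of these to the present work is the simulation of Yasui et al. [11], in which hydrogen is a major product. Each such calculation concerns one mechanism and one model for the removal of products. We know of no earlier result that says which compositions a stable bubble can have, whatever its chemistry.

Here we give such a result. It replaces Eq. (1) by

$$\langle p\rangle_4\ \ge\ p_\infty^{Ar}+\Phi(f),$$

where $f$ measures the yield of reduced soluble nitrogen and $\Phi$ is explicit and optimal. The function $\Phi$ vanishes only above a threshold $f^*$. Dissociation, however complete, is therefore not sufficient for argon accumulation.

The tools are standard: the material balance of radiation chemistry [12], the conserved scalars of combustion theory [13], adjoint diffusion equations, and linear programming. The new step is to combine them for a stable bubble.

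## II. Oxidized vs reduced products

We begin with the qualitative argument. In nitrous acid each nitrogen atom has lost three electrons, and something has to accept them. If oxygen does, the net reaction is

$$2\,\mathrm{N_2}+3\,\mathrm{O_2}+2\,\mathrm{H_2O}\to4\,\mathrm{HNO_2}. \tag{2}$$

This needs 1.5 O₂ per N₂. Diffusion from dissolved air supplies only 0.54. The other obvious acceptor is water,

$$\mathrm{N_2}+4\,\mathrm{H_2O}\to2\,\mathrm{HNO_2}+3\,\mathrm{H_2}. \tag{3}$$

But hydrogen is only sparingly soluble. It leaves the bubble about 2.7 times as easily as nitrogen, and three molecules of it have to leave for each N₂ burned. Reaction (3) thus replaces nitrogen by a similar amount of hydrogen.

The remaining acceptor is nitrogen itself, as in $\mathrm{N_2+2\,H_2O\to NH_4^++NO_2^-}$.

To make this precise, consider a species with $n$ nitrogen atoms, $n_H$ hydrogen atoms, $n_O$ oxygen atoms and charge $q$. Define

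$$e=3n+n_H-2n_O-q .$$

This is the number of electrons it releases on conversion to nitrous acid and water. Every reaction conserves $n$ and $e$. Both vanish for H₂O, H⁺ and OH⁻, so the unlimited supply of water does not enter their balances.

The species other than water and argon fall into three classes.

- *Gases:* N₂, O₂, H₂, NO and N₂O, listed in Table I.
- *Oxidized products:* all other species with $e\le0$. Examples are HNO₂ and NO₂⁻ ($e=0$), NO₂ and OH ($e=-1$), and HNO₃, NO₃⁻ and H₂O₂ ($e=-2$).
- *Reduced products:* all other species with $e>0$. The stable ones are NH₃ and NH₄⁺ ($e=6$), NH₂OH and N₂H₄. They all obey $e\le6n$.

**Table I.** Rounded room temperature data [14,15]. The solubility $H$ is in mol m⁻³ bar⁻¹ and the diffusion constant $D$ is in 10⁻⁹ m² s⁻¹. We use one value of $D$ for all gases except H₂.

| gas | $n$ | $e$ | $H$ | $D$ | $\alpha=DH$ |
|---|---|---|---|---|---|
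| N₂ | 2 | 6 | 0.64 | 2 | 1.28 |
| O₂ | 0 | −4 | 1.3 | 2 | 2.6 |
| H₂ | 0 | 2 | 0.78 | 4.5 | 3.5 |
| NO | 1 | 1 | 1.9 | 2 | 3.8 |
| N₂O | 2 | 4 | 24 | 2 | 48 |

## III. Modeling gas exchange beyond the adiabatic approximation

The argument above would fail if the violent collapse could pump hydrogen out of the bubble. We therefore treat the transport exactly.

Let the liquid fill a smooth, bounded, connected region $\Omega(t)$ and move with an incompressible velocity $\mathbf u$. Its boundary consists of the bubble wall $\Gamma$, a reservoir surface $\Gamma_\infty$ on which the bulk composition is imposed, and possibly impermeable walls. All boundaries move with the liquid.

We call the bubble *stable* if it sheds no microbubbles and all fields are periodic in time. Brackets $\langle\cdot\rangle$ denote the average over a period. The bubble need not be spherical, and streaming is allowed.

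The concentration of a gas obeys

$$\partial_tc+\mathbf u\cdot\nabla c=D\Delta c+\sigma,\qquad c|_\Gamma=Hp,\qquad c|_{\Gamma_\infty}=Hp_\infty , \tag{4}$$

where $p$ is its partial pressure at the wall and $\sigma$ is its chemical source in the liquid. Let $\psi$ be the periodic solution of the adjoint problem

$$-\partial_t\psi-\mathbf u\cdot\nabla\psi=D\Delta\psi,\qquad \psi|_\Gamma=1,\qquad \psi|_{\Gamma_\infty}=0. \tag{5}$$

Both fields have zero normal derivative on the impermeable walls.

By the maximum principle, evolving Eq. (5) backward over one period contracts differences of solutions. Hence $\psi$ exists and is unique, and $0\le\psi\le1$. It follows that $\partial_n\psi\ge0$ on $\Gamma$, with the normal pointing out of the liquid. Physically, $\psi$ is the probability that a dissolved molecule reaches the bubble before it reaches the reservoir.

Put $v=c-Hp_\infty$. The transport theorem and Green's identity give

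$$0=\Big\langle\frac{d}{dt}\int_\Omega v\psi\Big\rangle
=D\Big\langle\oint_\Gamma(\partial_nc-v\,\partial_n\psi)\Big\rangle+\Big\langle\int_\Omega\sigma\psi\Big\rangle .$$

The mean rate $Q$ at which the gas is delivered to the reservoir is the release from the bubble, $D\langle\oint_\Gamma\partial_nc\rangle$, plus $\langle\int_\Omega\sigma\rangle$. Therefore

$$Q=k(\bar p-p_\infty)+\Big\langle\int_\Omega\sigma(1-\psi)\Big\rangle , \tag{6}$$

where

$$k=\kappa H,\qquad \kappa=D\Big\langle\oint_\Gamma\partial_n\psi\Big\rangle,\qquad
\bar p=\frac{\langle\oint_\Gamma p\,\partial_n\psi\rangle}{\langle\oint_\Gamma\partial_n\psi\rangle}.$$

Equation (6) is exact and includes the recollection of expelled gas. Thus $\bar p$ is a true average of the partial pressure, with a nonnegative weight.

For a spherical bubble in an unbounded liquid, the adiabatic approximation [3,4] gives

$$\bar p=\langle p\rangle_4,\qquad \kappa=\ell D,\qquad
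\frac{4\pi}{\ell}=\int_0^\infty\frac{dh}{\langle(3h+R^3)^{4/3}\rangle}, \tag{7}$$

so that $\ell\le4\pi R_{max}$.

In this limit a failure of Henry's law at the collapse is harmless. As an estimate, take $R_{max}=40\,\mu$m, $\langle R^4\rangle\approx0.1R_{max}^4$ and a period of 38 μs. Let the wall concentration equal the molar density of water for 1 ns while $R\le1\,\mu$m. This adds less than $10^{-5}$ mol m⁻³ to $\langle c\rangle_4$, whereas dissolved nitrogen is present at about $0.1$ mol m⁻³.

We also need to compare gases with different diffusion constants. For $D'\ge D$ and any flow,

$$\frac{D}{D'}\le\frac{\kappa'}{\kappa}\le\frac{D'}{D}. \tag{8}$$

Analogous bounds for effective diffusivities follow from the representation of Avellaneda and Majda [16]. A direct proof is short. Let $\psi,\psi'$ solve Eq. (5) with $D,D'$, and set

$$X=\Big\langle\int_\Omega|\nabla\psi|^2\Big\rangle,\quad X'=\Big\langle\int_\Omega|\nabla\psi'|^2\Big\rangle,\quad Y=\Big\langle\int_\Omega\nabla\psi\cdot\nabla\psi'\Big\rangle .$$

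Every periodic field $w$ satisfies $\langle\int_\Omega w(\partial_t+\mathbf u\cdot\nabla)w\rangle=0$. Taking $w=\psi$ gives $\kappa=DX$, and likewise $\kappa'=D'X'$. Taking $w=\psi-\psi'$, which vanishes on $\Gamma$ and $\Gamma_\infty$, gives

$$DX+D'X'=(D+D')Y\le(D+D')\sqrt{XX'} .$$

With $s=\sqrt{X/X'}$ this reads $(s-1)(Ds-D')\le0$, so $1\le s\le D'/D$. Since $\kappa'/\kappa=D'/(Ds^2)$, Eq. (8) follows.

Now define $\ell=\kappa/D$ for the gases with the common diffusion constant. For any flow they have $k_i=\ell\alpha_i$, and by Eq. (8) hydrogen has $k_{H_2}\le\ell\alpha_{H_2}$. No bubble motion can give hydrogen a larger advantage in $k$ over nitrogen than it has in ordinary diffusion.

## IV. The composition of air bubbles

Consider a stable bubble under the following assumptions.

1. The reservoir contains only water with dissolved N₂, O₂ and argon.
2. The five gases of Table I are produced or consumed only inside the bubble or at its wall. We relax this in Sec. VI. All other species may react with each other anywhere.
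3. The reduced products that reach the reservoir obey $e\le6n$.

We assume nothing about temperatures, rate laws, back reactions or mixing inside the bubble.

Define

$$S=2k_{N_2}p_\infty^{N_2},\qquad b=\frac{4k_{O_2}p_\infty^{O_2}}{S},\qquad f=\frac1{6S}\sum_{j\ \mathrm{reduced}}e_jQ_j .$$

Here $S$ is the diffusion-limited supply of nitrogen atoms, and $b$ is the number of electrons per nitrogen atom that the oxygen supply can accept. If ammonia is the only reduced product, $f$ is the fraction of $S$ that leaves as ammonia.

Argon has $Q=0$, so Eq. (6) gives $\bar p_{Ar}=p_\infty^{Ar}$. Let $p_r$ be the sum of the mean partial pressures of everything else in the bubble except water vapor. The argon fraction is

$$\xi_b=\frac{p_\infty^{Ar}}{p_\infty^{Ar}+p_r}.$$

In the adiabatic limit this is the usual mole fraction, and $\langle p\rangle_4=p_\infty^{Ar}+p_r$.

**Our main result** is that every stable bubble obeys

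$$\boxed{\;p_r\ \ge\ \Phi(f)=S\big[A\,(3-b-6f)_++B\,(1-b-4f)_+\big]\;} \tag{9}$$

with $x_+=\max(x,0)$ and

$$A=\frac1{4k_{N_2O}},\qquad B=\frac1{2k_{H_2}}-A ,$$

provided that

$$k_{H_2}\le2k_{N_2O},\qquad k_{NO}\le4k_{N_2O},\qquad \frac1{k_{N_2O}}+\frac1{k_{H_2}}\le\frac1{k_{N_2}} . \tag{10}$$

In Eqs. (9) and (10), $k_{H_2}$ may be replaced by any upper bound. We use $\ell\alpha_{H_2}$. The conditions (10) then hold with a wide margin, and $\ell$ cancels from $\Phi$. The numbers below therefore hold for every flow and Péclet number.

In particular, a pure argon bubble requires

$$f\ \ge\ f^*=\frac{3-b}{6}. \tag{11}$$

*Derivation.* For each gas put $y_i=Q_i+k_ip_\infty^i$. The source term in Eq. (6) vanishes by assumption 2, so $y_i=k_i\bar p_i\ge0$.

For each oxidized or reduced product put $y_j=Q_j$. Its concentration is nonnegative in the liquid and zero on $\Gamma_\infty$, so $y_j\ge0$ as well.

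The total amounts of $n$ and $e$ in the bubble and the liquid are periodic, and no reaction changes them. Hence $\sum n_iQ_i=\sum e_iQ_i=0$, that is,

$$\sum_in_iy_i=S,\qquad \sum_ie_iy_i=(3-b)S. \tag{12}$$

In the second sum, oxygen and the oxidized products contribute at most zero, and the reduced products contribute $6fS$. Thus

$$6y_{N_2}+2y_{H_2}+y_{NO}+4y_{N_2O}\ \ge\ (3-b-6f)S. \tag{13}$$

Equation (12) also gives $\sum(e_i-2n_i)y_i=(1-b)S$. Oxygen and the oxidized products again contribute at most zero. The reduced products have $e-2n\le\frac23e$ by assumption 3, so they contribute at most $4fS$. Thus

$$2y_{N_2}+2y_{H_2}-y_{NO}\ \ge\ (1-b-4f)S. \tag{14}$$

By Eq. (10), $B\ge0$. Multiply Eq. (13) by $A$ and Eq. (14) by any $\beta\in[0,B]$, and add. The resulting coefficients of $y_{N_2}$, $y_{H_2}$, $y_{NO}$ and $y_{N_2O}$ satisfy

$$6A+2\beta\le\frac1{k_{N_2O}}+\frac1{k_{H_2}}\le\frac1{k_{N_2}},\qquad 2A+2\beta\le\frac1{k_{H_2}},$$

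$$A-\beta\le\frac1{k_{NO}},\qquad 4A=\frac1{k_{N_2O}}.$$

The left-hand side is therefore at most the sum of $y_i/k_i$ over these four gases, which is at most $p_r$. This step remains valid if $k_{H_2}$ is replaced by an upper bound. We obtain

$$p_r\ge S\big[A(3-b-6f)+\beta(1-b-4f)\big].$$

If $1-b-4f>0$, then $f<1/4$ and $3-b-6f=(1-b-4f)+2(1-f)>0$. In this case choose $\beta=B$. Otherwise choose $\beta=0$ and use $p_r\ge0$. This proves Eq. (9).

If no N₂O leaves the bubble, Eq. (13) gives more. For the data of Table I, $6k_{N_2}$ exceeds both $2k_{H_2}$ and $k_{NO}$, so

$$p_r\ \ge\ \Big(1-\frac b3-2f\Big)\,p_\infty^{N_2}. \tag{15}$$

*The bound is sharp.* We show this in the adiabatic limit, where $k_i=\ell\alpha_i$ for all gases. Let $0\le b\le3$ and $0\le f\le1$. Per nitrogen atom, choose the following products.

| range | products |
|---|---|
| $f\ge f^*$ | $f\,\mathrm{NH_3}+(1-f)\,\mathrm{HNO_2}+3(f-f^*)\,\mathrm{H_2O_2}$ |
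| $\frac{1-b}4\le f\le f^*$ | $f\,\mathrm{NH_3}+\frac{3-b-6f}4\,\mathrm{N_2O}+\frac{b-1+4f}2\,\mathrm{HNO_2}$ |
| $f\le\frac{1-b}4$ | $f\,\mathrm{NH_3}+\frac{1-f}2\,\mathrm{N_2O}+\frac{1-b-4f}2\,\mathrm{H_2}$ |

Each row has nonnegative coefficients, total $n=1$ and total $e=3-b$. Each is therefore the right-hand side of a balanced reaction from $\frac12\mathrm{N_2}+\frac b4\mathrm{O_2}$ and water.

Let that reaction run in the bubble at the rate $Sx$, with the rate law

$$x=K\,\frac{\bar p_{N_2}}{p_\infty^{N_2}}\,\frac{\bar p_{O_2}}{p_\infty^{O_2}} .$$

The last factor is omitted if $b=0$. By Eq. (6), each pressure ratio equals $1-x$ in the steady state. Hence $x=K(1-x)^2$, or $x=K(1-x)$ if $b=0$. This has a unique root in $(0,1)$, and the root tends to 1 as $K\to\infty$.

The values $y_i/S$ then tend to the coefficients in the table, and the sum of $y_i/k_i$ over the gases tends to $\Phi(f)$. The only further contribution to $p_r$ is the vapor pressure of NH₃, HNO₂ and H₂O₂. Their solubilities exceed $4\times10^4$ mol m⁻³ bar⁻¹ [14], so this contribution is below $10^{-4}p_\infty$, where $p_\infty$ now denotes the total pressure of dissolved gas.

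The state is an equilibrium at every ambient radius and forcing pressure for which $\langle p\rangle_4=p_\infty^{Ar}+p_r$. Thus Eq. (9) cannot be improved without information on the kinetics. Up to the tiny vapor pressure just mentioned, Eq. (11) is both necessary and attainable.

*Numbers for air.* With 78.1% N₂, 20.9% O₂ and 0.93% Ar we have $b=1.09$ and $f^*=0.32$. Three cases follow.

- *Neither reduced products nor N₂O.* Equation (15) gives $p_r\ge0.50\,p_\infty$, or $\xi_b\le1.8\%$. The best the bubble can do is to run reaction (2) until the oxygen is exhausted.
- *N₂O but no reduced products.* Equation (9) gives $p_r\ge0.020\,p_\infty$, or $\xi_b\le32\%$. At this optimum the other two thirds of the bubble are N₂O.
- *Pure argon.* The reduced products must be equivalent to at least 32% of the nitrogen leaving as ammonia.

The first case covers the final products named in Ref. [3]. Their list is left open, but their estimate of the pH change assumes that all nitrogen ends as HNO₂ or HNO₃. At $p_\infty=0.2$ atm, such a bubble needs $\langle p\rangle_4\ge0.1$ atm. This is fifty times the value on curve C, near which stable sonoluminescing air bubbles are observed [3,5].

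The threshold depends only weakly on the input data. By Eq. (8), a 25% difference between the diffusion constants of O₂ and N₂ still leaves $b\le1.36$ and $f^*\ge0.27$.

## V. Further mixtures with nitrogen

Without oxygen, $b=0$ and $f^*=1/2$, independently of all material constants. Equation (15) then shows that oxidized products alone give no argon enrichment at all.

The bound can also be read in reverse. A measured $R(t)$ determines $\langle p\rangle_4$ and hence $p_r$. Equation (9) then implies

$$f\ \ge\ f^*-\frac{k_{N_2O}}{3k_{N_2}}\,\frac{p_r}{p_\infty^{N_2}}=f^*-12.5\,\frac{p_r}{p_\infty^{N_2}} . \tag{16}$$

A bubble that satisfies Eq. (1) even to within a factor of two must therefore produce reduced nitrogen at the rate shown in the last column of Table II.

**Table II.** Consequences of Eqs. (9), (15) and (16), rounded. Here $\xi_b$ is the inert gas fraction in the bubble.

| dissolved gas | $f^*$ | max. $\xi_b$ for $f=0$, no N₂O | max. $\xi_b$ for $f=0$ | min. $f$ for $\xi_b\ge1/2$ |
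|---|---|---|---|---|
| air | 0.32 | 1.8% | 32% | 0.17 |
| N₂ with 1% Ar | 0.50 | 1.0% | 2.5% | 0.37 |
| N₂ with 0.1% Xe | 0.50 | 0.10% | 0.25% | 0.49 |

The need for reduced products disappears when $b\ge3$. This corresponds to $p_\infty^{O_2}/p_\infty^{N_2}\ge0.74$, almost three times the ratio in air.

## VI. Reactions in the liquid

Radicals injected into the water may form or consume gases there, contrary to assumption 2. Equation (6) shows that such reactions count only with the escape probability $1-\psi$, which vanishes at the wall. In two cases we can dispense with the assumption altogether. Let $\nu$ stand for either $n$ or $e$.

*Equal diffusion constants.* The sum $\sum\nu_ic_i$ obeys Eq. (4) without a source, and its net delivery to the reservoir is zero. The derivation of Eq. (6) applies to this sum and shows that its wall average equals its reservoir value. Hence Eq. (12) holds exactly, for any flow, with $y_i=\kappa\bar c_i\ge0$.

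*Unequal diffusion constants, spherical bubble.* We neglect the migration of ions. Use the Lagrangian coordinate $h=(r^3-R^3)/3$, and put $a=(3h+R^3)^{4/3}$ and $\Psi=\sum\nu_iD_ic_i$. The reaction terms cancel in

$$\partial_t\sum_i\nu_ic_i=\partial_h(a\,\partial_h\Psi).$$

Averaging over a period shows that $\langle a\,\partial_h\Psi\rangle$ does not depend on $h$. It vanishes at $h=0$, because the content of the bubble is periodic. With $m=a/\langle a\rangle$ it follows that $\partial_h\langle m\Psi\rangle=\langle\Psi\,\partial_hm\rangle$. Since $\langle\partial_hm\rangle=0$, integration gives the exact identity

$$\Psi_\infty-\langle\Psi|_{h=0}\rangle_4=\int_0^\infty\big\langle(\Psi-\langle\Psi\rangle)\,\partial_hm\big\rangle\,dh . \tag{17}$$

Only the part of $\Psi$ that oscillates during a cycle enters the right-hand side. The adiabatic approximation takes this part to be confined to a wall layer of vanishing thickness [4]. Within that approximation, which we assume to apply to the reacting species too, the integral drops out. Equation (12) then holds with $y_i=\ell D_i\langle c_i|_{h=0}\rangle_4$.

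In both cases $y_i=k_i\bar p_i$ for the gases, so the derivation of Eq. (9) is unchanged. The quantity $f$ is now computed from the mean wall concentrations $y_j$ of the reduced species. For ammonia that is neither formed nor destroyed in the liquid, this is again its yield. Radicals that exist only around the collapse have almost no weight in these averages.

One further species must now be counted, atomic hydrogen, which has $n=0$ and $e=1$. We treat it as a sixth gas. Its coefficient in the derivation is $A+\beta\le1/(2k_{H_2})$, so Eq. (9) survives if $k_H\le2k_{H_2}$. This holds because H is less soluble than H₂ and diffuses less than twice as fast. We neglect hydrated electrons at the wall.

## VII. Mixtures without nitrogen

Only the electron balance remains, and H₂ is the only stable species with $e>0$. The second equation of (12) becomes

$$k_{H_2}\big(\bar p_{H_2}-p_\infty^{H_2}\big)=2k_{O_2}\big(\bar p_{O_2}-p_\infty^{O_2}\big)+\tfrac12\sum_{j\ \mathrm{oxidized}}|e_j|\,Q_j , \tag{18}$$

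where we now also allow hydrogen in the reservoir.

For oxygen–argon mixtures there is no obstruction, because $\mathrm{O_2+2\,H_2O\to2\,H_2O_2}$ is balanced.

For hydrogen–argon mixtures, Eq. (18) gives $\bar p_{H_2}\ge p_\infty^{H_2}$. Hydrogen cannot be burned off at any temperature, and argon is never enriched. This is an exception to the expectation in Ref. [3] that other molecular gases behave like nitrogen. It agrees with the usual grouping of hydrogen with the noble gases in SBSL [17].

For pure argon, Eq. (18) gives $Q_{H_2O_2}\le k_{H_2}\bar p_{H_2}$. Take $R_{max}=50\,\mu$m, a period of 38 μs and $\bar p_{H_2}\le0.002$ bar, which is a typical total value of $\langle p\rangle_4$. Equation (7) then limits the net yield to about $10^5$ peroxide molecules per cycle, however much water dissociates in each collapse.

## VIII. Conclusion, predictions, and proposed measurements

The composition of a stable bubble is constrained by its electron balance. The sharp form of this constraint is Eq. (9), and argon accumulation can be complete only if $f\ge(3-b)/6$.

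We have not calculated what the actual kinetics produce. Our result says that, within the stated assumptions, a bubble that obeys Eq. (1) has to export reduced nitrogen. Ammonia is a known product of multibubble cavitation [18], but we know of no measurement for a single stable bubble. We propose the following tests.

- *Ammonium.* Suppose the soluble products are ammonium, nitrite, nitrate and peroxide. Eliminating $S$ from Eq. (12) gives $\sum[e_i-(3-b)n_i]y_i=0$. For $p_r\to0$ this reads

  $$(3+b)\,Q_{NH_4^+}=(3-b)\,Q_{NO_2^-}+(5-b)\,Q_{NO_3^-}+2\,Q_{H_2O_2}. \tag{19}$$

  For air, $Q_{NH_4^+}=0.47\,Q_{NO_2^-}+0.96\,Q_{NO_3^-}+0.49\,Q_{H_2O_2}$. With Table I, the gas terms omitted from Eq. (19) amount to at most $5.2\,(p_r/p_\infty)S$, or $0.05\,S$ for a bubble that is half argon. The nitrite measured in Ref. [8] should thus be accompanied by roughly half as much ammonium, or more.

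- *Absolute rate.* Reference [3] estimates that $3\times10^{-10}$ mol of N₂ is burned per hour. In a 100 ml flask this implies at least 2–3 nmol/l of ammonium per hour.

- *pH.* For the same products and $p_r\to0$, Eq. (12) gives $3Q_{NH_4^+}+bS=3Q_{NO_2^-}+5Q_{NO_3^-}+2Q_{H_2O_2}$. The net acid production therefore obeys $Q_{NO_2^-}+Q_{NO_3^-}-Q_{NH_4^+}\le bS/3$. For air this is at most 36% of the rate assumed in Ref. [3]. For nitrogen–argon mixtures, where a pH decrease was predicted, there should be no net acid production.

- *Oxygen content.* The minimal ammonium yield $f^*$ falls linearly from 1/2 to zero as $p_\infty^{O_2}/p_\infty^{N_2}$ rises from zero to 0.74.

- *Hydrogen–argon mixtures.* A stable bubble must have $\langle p\rangle_4\ge p_\infty^{Ar}+p_\infty^{H_2}$. These mixtures need as much degassing as pure argon.
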